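\documentclass{article}

\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{thmtools, thm-restate, mathtools}
\usepackage{hyperref}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{proofclaim}{\par\noindent {\it Proof of claim}. }{\hfill$\lozenge$\par\addvspace{6pt plus 6pt}}

\newcommand{\ra}{\rightarrow}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\chia}{\chi_{\rm a}}
\newcommand{\dichia}{\vec{\chi}_{\rm a}}
\newcommand{\PP}{\mathbb{P}}
\let\le\leqslant
\let\ge\geqslant

\title{Acyclic Colourings of Bipartite Graphs and Digraphs:\\the Logarithm is Real}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
    Alon, McDiarmid, and Reed proved in 1991 that graphs of maximum degree $\Delta$ can be acyclically coloured with $O(\Delta^{4/3})$ colours, and that some of them need $\Omega(\Delta^{4/3}/(\log \Delta)^{1/3})$ colours. We close this gap for bipartite graphs, by showing that the lower bound gives the right order of magnitude. This also determines, up to a constant factor, the largest acyclic dichromatic number of a $2$-dicolourable oriented graph of maximum degree $\Delta$. In addition, we prove that deciding whether a tournament has acyclic dichromatic number at most $k$ is NP-complete for every $k \ge 3$.
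\end{abstract}

\section{Introduction}

Gr\"unbaum~\cite{Grunbaum} called a proper colouring of a graph acyclic when every cycle receives at least three colours. Two questions have shaped the subject. The first, on planar graphs, was answered by Borodin~\cite{Borodin}. The second asks how many colours are needed for graphs of maximum degree $\Delta$. Erd\H{o}s conjectured in 1976 that the answer is $o(\Delta^2)$, and Alon, McDiarmid, and Reed~\cite{AMR} located it between two bounds of order $\Delta^{4/3}/(\log\Delta)^{1/3}$ and $\Delta^{4/3}$. The constant in the upper bound was later lowered by Ndreca, Procacci, and Scoppola~\cite{NPS}, by Sereni and Volec~\cite{SV}, and by Gon\c{c}alves, Montassier, and Pinlou~\cite{GMP}, among others. To our knowledge, its order of magnitude has not been improved, even for bipartite graphs.

Bang-Jensen, Picasarri-Arrieta, and Yeo~\cite{BPY} carried the notion over to oriented graphs, where it refines the dichromatic number of Neumann-Lara~\cite{NL}. For tournaments, the reason why many colours may be needed is now understood. Aboulker, Charbit, Coulomb, Nurse, and Picasarri-Arrieta~\cite{champions} showed that it is always the presence of a bipartite structure called a dimatching, and deduced an analogue of the characterization of heroes~\cite{hero}. Their proof reduces the problem to digraphs made of two acyclic sets, and then to the bipartite digraph lying between these sets.

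In this paper we study that same two-sided setting for digraphs that need not be dense, and we solve the problem of Erd\H{o}s there up to a constant factor. The answer is the same for graphs and for digraphs, and it contains the logarithm. We also settle the complexity of acyclic dicolouring of tournaments for every fixed number of colours.

\subsection{Definitions and notations}

We write $[n]$ for $\{1,\dots,n\}$, and $\log$ for the natural logarithm. Graphs and digraphs are finite, and digraphs are \emph{oriented}: they have no loop and at most one arc between two vertices. The degree of a vertex in a digraph is its degree in the underlying graph. The neighbourhood of a vertex $v$ in a graph is denoted by $N(v)$.

An \emph{acyclic colouring} of a graph $G$ is a proper colouring in which no cycle uses only two colours. The least number of colours in such a colouring is the \emph{acyclic chromatic number} $\chia(G)$.

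Let $D$ be a digraph and let $X,Y \subseteq V(D)$ be disjoint. We write $u \ra v$ when $uv$ is an arc, and $X \Ra Y$ when $x \ra y$ for all $x \in X$ and $y \in Y$. The bipartite digraph formed by the arcs between $X$ and $Y$ is denoted by $D[X,Y]$. A \emph{$k$-dicolouring} of $D$ is a partition of $V(D)$ into $k$ (possibly empty) colour classes, none of which contains a directed cycle. It is \emph{acyclic} if moreover $D[X,Y]$ has no directed cycle for any two colour classes $X$ and $Y$. The \emph{acyclic dichromatic number} $\dichia(D)$ is the least $k$ for which $D$ has an acyclic $k$-dicolouring. If $G$ is the underlying graph of $D$, then $\dichia(D) \le \chia(G)$.

\subsection{Acyclic colourings and main results}

The benchmark for our work is the following.

\begin{theorem}[Alon, McDiarmid, and Reed~\cite{AMR}]\label{thm:AMR}
    The maximum of $\chia(G)$ over all graphs $G$ of maximum degree $\Delta$ is $O(\Delta^{4/3})$ and $\Omega\big(\Delta^{4/3}/(\log \Delta)^{1/3}\big)$.
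\end{theorem}

The lower bound comes from a random graph, which can be chosen bipartite. Our main result says that no bipartite graph does substantially worse.

\begin{restatable}{theorem}{main}\label{thm:main}
    There is a constant $C$ such that, for all $\Delta \ge 2$, every bipartite graph $G$ of maximum degree at most $\Delta$ satisfies
    \[
        \chia(G) \le C\, \frac{\Delta^{4/3}}{(\log \Delta)^{1/3}}.
    \]
\end{restatable}

Let us outline the proof. Call $A$ and $B$ the two sides of $G$. Only the $4$-cycles are hard to handle. If $A$ is coloured at random, then they impose a \emph{conflict graph} on $B$, in which two vertices are adjacent when they have two common neighbours of the same colour. Its degrees can be much larger than the number of colours at our disposal, and its edges are correlated. We therefore begin with a coarse colouring, which uses polynomially fewer colours than we are allowed. It takes care of all longer cycles, and it splits $B$ into classes inside which the edges of the conflict graph are \emph{independent}. A greedy colouring then gains a logarithmic factor in each class, as it does in a random graph.

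Three ingredients are borrowed. Treating pairs with many common neighbours separately is the key idea of~\cite{AMR}. Colouring one side at random and showing that the other side keeps free colours is a familiar strategy in list colouring; see Alon, Cambie, and Kang~\cite{ACK}, and compare Molloy~\cite{Molloy}. Exposing the edges of a random graph while colouring it greedily goes back to Grimmett and McDiarmid~\cite{GM}.

Theorem~\ref{thm:main} gives matching bounds in both the undirected and the directed setting. The digraphs in the second item below need not be bipartite.

\begin{restatable}{theorem}{tight}\label{thm:tight}
    As $\Delta$ tends to infinity, both of the following quantities are $\Theta\big(\Delta^{4/3}/(\log \Delta)^{1/3}\big)$:
    \begin{itemize}[itemsep=0pt,topsep=2pt]
        \item the maximum of $\chia(G)$ over bipartite graphs $G$ of maximum degree at most $\Delta$;
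        \item the maximum of $\dichia(D)$ over $2$-dicolourable oriented graphs $D$ of maximum degree at most $\Delta$.
    \end{itemize}
\end{restatable}

Our last result concerns tournaments. Bang-Jensen \textit{et al.}~\cite{BPY} proved that acyclic $2$-dicolourability of tournaments can be decided in polynomial time. For fixed $k$, the dimatching theorem of~\cite{champions} gives a polynomial-time test that separates tournaments with $\dichia \le k$ from those where $\dichia$ exceeds some function of $k$. We show that the exact problem is hard as soon as $k$ exceeds two.

\begin{restatable}{theorem}{hardness}\label{thm:hardness}
    For every integer $k \ge 3$, it is NP-complete to decide whether a tournament $T$ satisfies $\dichia(T) \le k$.
\end{restatable}

\section{Proofs}

We prove Theorems~\ref{thm:main}, \ref{thm:tight}, and~\ref{thm:hardness} in this order, in one subsection each.

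\begin{remark}
    We do not close the gap in Theorem~\ref{thm:AMR} for graphs that are not bipartite. In Lemma~\ref{lem:conflict}, one side is coloured uniformly at random and the other side alone is responsible for the $4$-cycles. In a general graph every vertex would have to play both roles, and the independence on which we rely is lost.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:main}}
\main*

We use the Local Lemma in its symmetric and general forms (see~\cite[Chapter~5]{AS}).

\begin{theorem}[Erd\H{o}s and Lov\'asz~\cite{EL}]\label{thm:LLL}
    Consider finitely many events, each determined by a set of mutually independent random variables. Write $E \sim E'$ if $E \ne E'$ and their sets of variables intersect. With positive probability no event occurs, provided that one of the following holds:
    \begin{enumerate}[label=(\roman*),itemsep=0pt,topsep=2pt]
        \item each event $E$ has probability at most $p$ and satisfies $E \sim E'$ for at most $d$ events $E'$, where $ep(d+1) \le 1$;
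        \item there are reals $x_E \in [0,1)$ with $\PP(E) \le x_E \prod_{E' \sim E}(1-x_{E'})$ for every event $E$.
    \end{enumerate}
\end{theorem}

If $E$ is determined by a set $V(E)$ of variables, define its \emph{weight} to be $\PP(E)\,e^{|V(E)|}$.

\begin{lemma}\label{lem:weights}
    If, for each variable, the events involving it have total weight at most $1/2$, then with positive probability no event occurs.
\end{lemma}
\begin{proof}
    Let $x_E$ be the weight of $E$. Since $1-x \ge e^{-2x}$ on $[0,1/2]$, we have $\prod_{E' \sim E}(1-x_{E'}) \ge e^{-|V(E)|}$, and Theorem~\ref{thm:LLL}(ii) applies.
\end{proof}

Let $G$ be a bipartite graph with sides $A$ and $B$ and maximum degree at most $\Delta$. Giving distinct colours to any two vertices at distance at most $2$ yields $\chia(G) \le \Delta^2+1$, so we may assume throughout that $\Delta$ is sufficiently large. Set
\[
    L = \log \Delta, \qquad K = 80e^5, \qquad t = \Delta^{2/3}L^{1/3}, \qquad \ell = \big\lceil \Delta^{1/20} \big\rceil, \qquad m = \Big\lceil \frac{K\Delta^2}{t\ell} \Big\rceil.
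\]
We shall colour $G$ with $3m\ell = (3K+o(1))\,\Delta^{4/3}/L^{1/3}$ colours. Note that $m = \Delta^{77/60+o(1)}$, that $L \le 20\log \ell$, and that
\begin{equation}\label{eq:param}
    \frac{\Delta^2}{tm} \le \frac{\ell}{K} \qquad\text{and}\qquad L \le \frac{t^2}{m} \le \frac{\ell L}{K}.
\end{equation}

For distinct $x,y \in B$, let $d(x,y) = |N(x) \cap N(y)|$. Counting paths of length two gives $\sum_{y} d(x,y) \le \Delta^2$ for each $x \in B$. The pair $\{x,y\}$ is \emph{heavy} if $d(x,y) > t$, and \emph{light} otherwise. A $4$-cycle is \emph{light} if its two vertices in $B$ form a light pair. Every vertex lies in at most $t\Delta^2$ light $4$-cycles. Indeed, for $x \in B$ their number is at most $t\sum_y d(x,y)$, and for $w \in A$ there are at most $\Delta^2$ pairs in $N(w)$, each of which lies in at most $t$ light $4$-cycles through $w$.

Given a map $\psi\colon V(G) \ra [m]$, we call a cycle \emph{alternating} if $\psi$ is constant on its vertices in $A$ and constant on its vertices in $B$. A \emph{square} is a light alternating $4$-cycle. The first lemma provides the coarse colouring.

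\begin{lemma}\label{lem:coarse}
    There is a map $\psi\colon V(G) \ra [m]$ with the following properties:
    \begin{enumerate}[label=(\alph*),itemsep=0pt,topsep=2pt]
        \item\label{it:long} no cycle of length at least $6$ is alternating;
        \item\label{it:disjoint} two distinct squares whose vertices in $B$ all have the same colour share no vertex of $A$;
        \item\label{it:heavy} each $x \in B$ forms a heavy pair with at most $\ell/2$ vertices of its own colour;
        \item\label{it:few} each $x \in B$ lies in at most $\frac{1}{64}\ell^2\log \ell$ squares.
    \end{enumerate}
\end{lemma}
\begin{proof}
    Choose the values $\psi(v)$ independently and uniformly in $[m]$. We describe three kinds of bad events. For each kind, we check that the events involving any given vertex have total weight $o(1)$.

    \medskip\noindent\textbf{Long cycles.} For each cycle of length $2j \ge 6$, it is a bad event that this cycle is alternating. A vertex lies in at most $\Delta^{2j-1}$ such cycles, so the total weight at a vertex is at most
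    \[
        \sum_{j \ge 3} e^{2j}\Delta^{2j-1}m^{2-2j} = O(\Delta^5/m^4) = o(1).
    \]

    \noindent\textbf{Squares with a pendant vertex.} Let $Q$ be a light $4$-cycle, and let $z \notin V(Q)$ be adjacent to a vertex of $Q$. It is a bad event that $Q$ is a square and $z$ has the same colour as the two vertices of $Q$ on its own side. This event has probability $m^{-3}$. A vertex lies in $Q$ for at most $4\Delta \cdot t\Delta^2$ pairs $(Q,z)$, and it equals $z$ for at most $\Delta \cdot t\Delta^2$ of them. The total weight at a vertex is thus at most $5e^5t\Delta^3/m^3 = o(1)$.

    \medskip\noindent\textbf{Overloaded tests.} A \emph{test} consists of a root $x \in B$, a real number $\mu \ge L$, and a family of \emph{conditions} whose probabilities add up to at most $\mu$. Each condition has a \emph{support} made of at most three vertices, distinct from $x$ and at distance at most $2$ from $x$. It is determined by the colours of $x$ and of its support, and it is independent of $\psi(x)$.

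    Let $t_i = 2^{-i}t$, and let $h$ be the largest integer with $t_h^2 \ge mL$. Then $h \ge 0$ by~\eqref{eq:param}, and $t_h^2 < 4mL$. Given $x \in B$, partition the vertices $y$ at distance $2$ from $x$ into the sets
    \[
        Y_{-1} = \{y : d(x,y) > t\}, \qquad Y_i = \{y : t_{i+1} < d(x,y) \le t_i\} \ \text{ for } 0 \le i < h, \qquad Y_h = \{y : d(x,y) \le t_h\}.
    \]
    We use the following tests with root $x$.
    \begin{enumerate}[label=(T\arabic*),itemsep=2pt,topsep=2pt]
        \item\label{T1} For each $-1 \le i < h$, take the conditions $\psi(y) = \psi(x)$ for $y \in Y_i$, with support $\{y\}$, and $\mu = 2^{i+1}\ell/K$. This value is valid by~\eqref{eq:param}, because $|Y_i| \le \Delta^2/t_{i+1}$.
        \item\label{T2} For each $0 \le i \le h$ and each $y \in Y_i$, take the conditions $\psi(w) = \psi(w')$ for distinct $w,w' \in N(x) \cap N(y)$, with support $\{w,w'\}$, and $\mu = t_i^2/m$.
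        \item\label{T3} Take the conditions ``$xwyw'$ is a square'' for all $4$-cycles $xwyw'$ with $y \in Y_h$, with support $\{w,y,w'\}$, and $\mu = \ell^{3/2}L$. This value is valid because, by~\eqref{eq:param}, the probabilities add up to at most
        \[
            \frac{t_h\Delta^2}{m^2} \le 2\sqrt{L}\cdot\frac{\Delta^2}{tm}\cdot\frac{t}{\sqrt m} \le \frac{2\ell^{3/2}L}{K^{3/2}}.
        \]
    \end{enumerate}
    For each test, put $\lambda = \lceil e^5\mu\rceil$. For any $\lambda$ of its conditions with pairwise disjoint supports, it is a bad event that they all hold. Such conditions are mutually independent and involve at most $3\lambda+1$ vertices. Hence the bad events of one test have total weight at most
    \[
        e^{3\lambda+1}\frac{\mu^\lambda}{\lambda!} \le e\Big(\frac{e^4\mu}{\lambda}\Big)^{\lambda} \le e^{1-\lambda} \le \Delta^{-100}.
    \]
    A vertex is within distance $2$ of $O(\Delta^2)$ roots, and each root has $O(\Delta^2)$ tests. So the total weight at a vertex is again $o(1)$.

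    \medskip
    By Lemma~\ref{lem:weights}, some map $\psi$ avoids all the bad events. It satisfies~\ref{it:long}. Moreover, in every test, any set of satisfied conditions with pairwise disjoint supports has fewer than $e^5\mu$ elements. Test~\ref{T1} with $i=-1$ thus gives~\ref{it:heavy}.

    For~\ref{it:disjoint}, suppose that two such squares $Q$ and $Q'$ share a vertex $w \in A$. If $Q'$ has a vertex $z \in B$ outside $Q$, then $z$ is adjacent to $w$. Otherwise, the second vertex $z$ of $Q'$ in $A$ lies outside $Q$, is adjacent to both vertices of $Q$ in $B$, and has colour $\psi(w)$. In either case $(Q,z)$ gives a bad event of the second kind, a contradiction.

    It remains to prove~\ref{it:few}. Fix $x \in B$. By~\ref{it:disjoint}, the squares through $x$ are pairwise disjoint in $A$. So by~\ref{T2}, each $y \in Y_i$ with $0 \le i \le h$ lies in fewer than $e^5t_i^2/m$ of them. Combining this with~\ref{T1} and~\eqref{eq:param}, the number of squares through $x$ whose other vertex in $B$ belongs to $Y_0 \cup \dots \cup Y_{h-1}$ is at most
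    \[
        \sum_{i \ge 0} \frac{e^5\,2^{i+1}\ell}{K}\cdot\frac{e^5\,4^{-i}\ell L}{K} = \frac{4e^{10}\ell^2L}{K^2}.
    \]
    Now choose one square through $x$ and $y$ for each $y \in Y_h$ that has one. The corresponding conditions of~\ref{T3} have disjoint supports, so there are fewer than $e^5\ell^{3/2}L$ such vertices $y$. Each of them lies in fewer than $4e^5L$ squares through $x$, so together they account for $o(\ell^2L)$ squares. In total, $x$ lies in at most $5e^{10}\ell^2L/K^2 \le \frac{1}{64}\ell^2\log\ell$ squares.
\end{proof}

Fix a map $\psi$ given by Lemma~\ref{lem:coarse}. For a map $\alpha\colon A \ra [\ell]$, the \emph{conflict graph} $F_\alpha$ has vertex set $B$. Two vertices $x$ and $y$ are adjacent in $F_\alpha$ if $\psi(x) = \psi(y)$ and
\begin{itemize}[itemsep=0pt,topsep=2pt]
    \item either $\{x,y\}$ is heavy,
    \item or there is a square $xwyw'$ with $\alpha(w) = \alpha(w')$.
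\end{itemize}
For random $\alpha$, the expected degrees of this graph may have order $\ell$ times a positive power of $\log \ell$. The next lemma is where the logarithm is gained.

\begin{lemma}\label{lem:conflict}
    There is a map $\alpha\colon A \ra [\ell]$ such that $F_\alpha$ has a proper colouring with $2\ell$ colours.
\end{lemma}
\begin{proof}
    Choose the values $\alpha(w)$ independently and uniformly in $[\ell]$, and write $F = F_\alpha$. By a \emph{class} we mean a set $B \cap \psi^{-1}(j)$ with $j \in [m]$. Every edge of $F$ lies inside a class.

    For distinct $x,y \in B$, let $n(x,y)$ be the number of squares containing both $x$ and $y$. Let $p(x,y) = 1$ if $\{x,y\}$ is a heavy pair inside a class, and $p(x,y) = n(x,y)/\ell$ otherwise. Then $\PP(xy \in E(F)) \le p(x,y)$, and Lemma~\ref{lem:coarse}\ref{it:heavy} and~\ref{it:few} give
    \begin{equation}\label{eq:load}
        \sum_y p(x,y) \le \ell\log\ell \qquad\text{for every } x \in B.
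    \end{equation}
    By Lemma~\ref{lem:coarse}\ref{it:disjoint}, the squares meeting a given class $Z$ are pairwise disjoint in $A$. Consequently:
    \begin{equation}\label{eq:indep}
        \parbox{0.85\textwidth}{\itshape the events $xy \in E(F)$, for the pairs $\{x,y\} \subseteq Z$, are mutually independent, and a light pair $\{x,y\}$ is a non-edge with probability $(1-1/\ell)^{n(x,y)}$.}
    \end{equation}
    No independence is claimed between different classes.

    We colour $B$ in $s = \lceil \ell^{1/4}\rceil$ rounds. Fix a partition $B_1,\dots,B_s$ of $B$ that minimizes the sum of $p(x,y)$ over the pairs lying inside a part. Since moving one vertex cannot decrease this sum, \eqref{eq:load} implies
    \begin{equation}\label{eq:round}
        \sum_{y \in B_i \setminus \{x\}} p(x,y) \le \ell^{3/4}\log\ell \qquad\text{for every } i \in [s] \text{ and } x \in B_i.
    \end{equation}
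    Fix a linear order $\prec$ on $B$ that lists $B_1,\dots,B_s$ one after the other. Give each $x \in B$ a uniformly random ordering $\pi_x$ of $[\ell]$, independently of everything else.

    In round $i$, each vertex $x \in B_i$ forms the list $\Lambda(x)$ of the colours in $[\ell]$ that were not proposed by any of its $F$-neighbours in $B_1 \cup \dots \cup B_{i-1}$. If $\Lambda(x)$ is nonempty, then $x$ \emph{proposes} its first element according to $\pi_x$. We say that $x$ \emph{fails} if $\Lambda(x)$ is empty, or if $x$ proposes the same colour as an $F$-neighbour $y \in B_i$ with $y \prec x$. The proposals of the vertices that do not fail form a proper partial colouring of $F$.

    For a vertex $x$ in a class $Z$, let $Z_x = \{y \in Z : y \prec x\}$. The \emph{history} of $x$ consists of the graph $F[Z_x]$ and the orderings $\pi_y$ for $y \in Z_x$. It determines the proposals and the failures of all vertices of $Z_x$. By~\eqref{eq:indep}, the edges between $x$ and $Z_x$ are independent of one another and of the history of $x$.

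    \begin{claim}\label{cl:fail}
        Conditionally on any history, $x$ fails with probability at most $\ell^{-1/10}$.
    \end{claim}
    \begin{proofclaim}
        Say $x \in B_i$, and fix its history. For $c \in [\ell]$, let $S_c$ be the set of vertices of $Z_x \setminus B_i$ that proposed $c$, and let $n_c = \sum_{y \in S_c} n(x,y)$. Call $c$ \emph{good} if no vertex of $S_c$ forms a heavy pair with $x$, and $n_c \le \frac{1}{16}\ell\log\ell$. By Lemma~\ref{lem:coarse}\ref{it:heavy}, the first requirement rules out at most $\ell/2$ colours. By Lemma~\ref{lem:coarse}\ref{it:few}, the second rules out at most $\ell/4$. Hence at least $\ell/4$ colours are good.

        A good colour $c$ belongs to $\Lambda(x)$ with probability
        \[
            (1-1/\ell)^{n_c} \ge e^{-2n_c/\ell} \ge \ell^{-1/8}.
        \]
        These events are independent, since the sets $S_c$ are disjoint. By Chernoff's bound, $|\Lambda(x)| \ge \ell^{7/8}/8$ except with probability at most $\exp(-\ell^{7/8}/32)$.

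        Condition further on a list $\Lambda(x)$ of at least this size. The proposal of $x$ is uniform in $\Lambda(x)$, and it is independent of the edges between $x$ and $Z_x \cap B_i$, whose distribution is unchanged. So a vertex $y \in Z_x \cap B_i$ makes $x$ fail with probability at most $8\ell^{-7/8}p(x,y)$. By~\eqref{eq:round}, $x$ fails with probability at most
        \[
            \exp(-\ell^{7/8}/32) + 8\ell^{-1/8}\log\ell \le \ell^{-1/10}.
        \]
    \end{proofclaim}

    Let $E_x$ be the event that at least $\ell$ of the $F$-neighbours $y$ of $x$ with $y \prec x$ fail.

    \begin{claim}\label{cl:prob}
        For every $x \in B$, we have $\PP(E_x) \le e^{-\ell}$.
    \end{claim}
    \begin{proofclaim}
        Let $y_1 \prec \dots \prec y_\ell$ be vertices of $Z_x$. The history of $y_j$ determines which of $y_1,\dots,y_{j-1}$ fail. So by Claim~\ref{cl:fail}, these $\ell$ vertices all fail with probability at most $\ell^{-\ell/10}$. Given the history of $x$, they are all adjacent to $x$ with probability at most $\prod_j p(x,y_j)$. Summing over all choices of these vertices and using~\eqref{eq:load}, we obtain
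        \[
            \PP(E_x) \le \ell^{-\ell/10}\,\frac{(\ell\log\ell)^\ell}{\ell!} \le \big(e\,\ell^{-1/10}\log\ell\big)^\ell \le e^{-\ell}.
        \]
    \end{proofclaim}

    Attach the variable $\alpha(w)$ to the vertex $w \in A$, and the variable $\pi_x$ to the vertex $x \in B$.

    \begin{claim}\label{cl:local}
        The event $E_x$ is determined by the variables within distance $2s+3$ of $x$ in $G$.
    \end{claim}
    \begin{proofclaim}
        The $F$-neighbours of a vertex $y \in B$ are at distance $2$ from $y$ in $G$, and they are determined by the values of $\alpha$ on $N(y)$. By induction on $i$, the proposal of a vertex of $B_i$ is determined by the variables within distance $2i-1$ of it. Whether a vertex fails is therefore determined within distance $2s+1$, and the claim follows.
    \end{proofclaim}

    By Claim~\ref{cl:local}, each event $E_x$ shares variables with at most $\Delta^{4s+7} = \exp\big(O(\ell^{1/4}\log\ell)\big)$ others. By Claim~\ref{cl:prob} and Theorem~\ref{thm:LLL}(i), there is an outcome in which no event $E_x$ occurs. In this outcome, keep the proposals of the vertices that do not fail. Then colour the failed vertices greedily, following $\prec$, with $\ell$ new colours. This is possible because each of them has at most $\ell-1$ failed $F$-neighbours before it.
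\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Let $\alpha$ be given by Lemma~\ref{lem:conflict}, and let $\beta$ be a proper $2\ell$-colouring of $F_\alpha$. Colour each $w \in A$ with $(\psi(w),\alpha(w))$ and each $x \in B$ with $(\psi(x),\beta(x))$, regarding the palettes of the two sides as disjoint. This is a proper colouring of $G$ with at most $3m\ell$ colours.

    Suppose that some cycle uses only two colours. It is alternating for $\psi$, so by Lemma~\ref{lem:coarse}\ref{it:long} it is a $4$-cycle $xwyw'$ with $x,y \in B$. Either $\{x,y\}$ is heavy, or this cycle is a square with $\alpha(w) = \alpha(w')$. In both cases $xy$ is an edge of $F_\alpha$, so $\beta(x) \ne \beta(y)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tight}}
\tight*

\begin{proof}
    The upper bound for graphs is Theorem~\ref{thm:main}. Let $D$ be an oriented graph of maximum degree at most $\Delta$, with a $2$-dicolouring $(A,B)$. Apply Theorem~\ref{thm:main} to the underlying graph of $D[A,B]$. Up to doubling the number of colours, no colour appears in both $A$ and $B$. A colour class, or the union of two classes on the same side, is contained in $A$ or in $B$, so it contains no directed cycle. Between two classes on opposite sides, the arcs form an oriented forest. Thus the colouring is an acyclic dicolouring of $D$.

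    For both lower bounds, it suffices to find a bipartite oriented graph with large acyclic dichromatic number. We adapt the random construction of~\cite{AMR}. Let $n$ be the largest multiple of $4$ such that $12n^{3/4}(\log n)^{1/4} \le \Delta$, so that $n = \Theta\big(\Delta^{4/3}/(\log\Delta)^{1/3}\big)$, and put $p = 3(\log n/n)^{1/4}$. Take disjoint sets $A$ and $B$ of size $n$. Independently for each $w \in A$ and $x \in B$, add the arc $wx$ with probability $p$, the arc $xw$ with probability $p$, and neither arc otherwise. Call $D$ the resulting digraph. By Chernoff's bound, with probability $1-o(1)$ all its degrees are at most $4pn \le \Delta$.

    Fix $n/4$ disjoint pairs in $A$ and $n/4$ disjoint pairs in $B$; there are at most $n^n$ ways to do so. A pair in $A$ and a pair in $B$ span a directed $4$-cycle with probability at least $p^4$, and these $n^2/16$ events are independent. The probability that none occurs is at most $\exp(-p^4n^2/16) \le n^{-5n}$. So we can choose $D$ of maximum degree at most $\Delta$ such that, for every choice of the pairs, one of these $4$-cycles is present.

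    In any colouring of $D$ with at most $n/2$ colours, each side contains $n/4$ disjoint monochromatic pairs. Two of these pairs span a directed $4$-cycle, which is monochromatic or alternates between two colours. Hence $\dichia(D) > n/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hardness}}
\hardness*

\begin{proof}
    The problem is in NP. We reduce from $2$-colourability of $3$-uniform hypergraphs, which is NP-complete~\cite{Lovasz}. Let $\mathcal H$ be a $3$-uniform hypergraph on $[n]$ with at least one edge.

    We first build a tournament $R$ on a set $X \cup Y$. For each $v \in [n]$, let $O_v = \{(v,f) : v \in f \in E(\mathcal H)\}$, and let $\bar v$, $y_v$, $y'_v$ be three new vertices. Put $X_v = O_v \cup \{\bar v\}$ and $Y_v = \{y_v,y'_v\}$, and let $X = \bigcup_v X_v$ and $Y = \bigcup_v Y_v$. The arcs are as follows.
    \begin{itemize}[itemsep=0pt,topsep=2pt]
        \item For each edge $f$, the three vertices $(v,f)$ with $v \in f$ form a directed triangle. List these triangles and the single vertices $\bar v$ in some order, and direct all other arcs inside $X$ forwards.
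        \item The set $Y$ induces a transitive tournament.
        \item For each $v$, we have $\bar v \ra y_v$, $\{y_v\} \Ra O_v \Ra \{y'_v\}$, and $y'_v \ra \bar v$.
        \item For $u < v$, we have $X_u \Ra Y_v$ and $Y_u \Ra X_v$.
    \end{itemize}

    The tournament $T$ consists of $2k^2$ \emph{blocks}. Block $s$ is partitioned into \emph{levels} $P_s^0,\dots,P_s^{k-2}$. The levels $P_s^0$ and $P_s^1$ are copies of $X$ and $Y$ that together induce a copy of $R$, and every other level is a single vertex. Inside a block, $P_s^i \Ra P_s^j$ whenever $i<j$ and $j \ge 2$. Between blocks $r < s$, we put
    \[
        P_r^i \Ra P_s^i \quad\text{for all } i, \qquad\text{and}\qquad P_s^i \Ra P_r^j \quad\text{for all } i \ne j.
    \]
    Write $P^i = \bigcup_s P_s^i$. The construction takes polynomial time.

    Suppose that $\mathcal H$ has a proper $2$-colouring. In every copy of $X$, give $O_v$ the colour of $v$, and give $\bar v$ the other colour. Give each of $P^1,\dots,P^{k-2}$ a new colour. Each of these $k-2$ sets is transitive. The only directed cycles in $P^0$ are the triangles coming from edges of $\mathcal H$; they are not monochromatic, and they cannot alternate between two colours because they are odd.

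    Now consider a directed cycle that alternates between a colour class in $P^i$ and one in $P^j$, where $i \ne j$. Its arcs never go from a block to a later one, so it lies in a single block. Then $\{i,j\} = \{0,1\}$, and by the last rule defining $R$ the cycle lies in a copy of some $X_v \cup Y_v$. But every directed cycle of $R[X_v,Y_v]$ contains both $\bar v$ and a vertex of $O_v$, and these have different colours. This contradiction shows that $\dichia(T) \le k$.

    Conversely, consider an acyclic $k$-dicolouring of $T$. For each $i$ and each colour used on $P^i$, mark the first and the last block in which this colour appears at level $i$. At most $2k(k-1)$ blocks are marked, so some block $s$ is not. We claim that the levels of block $s$ use pairwise disjoint sets of colours. Indeed, suppose that a colour appears on $P_s^i$ and on a vertex $z \in P_s^j$, where $i \ne j$. As $s$ is unmarked, it also appears on vertices $x \in P_r^i$ and $x' \in P_{r'}^i$ with $r < s < r'$. Then $x \ra x' \ra z \ra x$ is a monochromatic directed triangle, which is impossible.

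    Block $s$ has $k-1$ levels, and $P_s^0$ needs two colours because it contains a directed triangle. So in this block the copy of $X$ uses exactly two colours, and the copy of $Y$ uses a single, third colour. For $o \in O_v$, the directed cycle $\bar v \ra y_v \ra o \ra y'_v \ra \bar v$ forces $o$ and $\bar v$ to have different colours. Hence each set $O_v$ is monochromatic. Giving $v$ the colour of $O_v$ (or either colour, if $O_v$ is empty) yields a proper $2$-colouring of $\mathcal H$, since no directed triangle of $X$ is monochromatic.
\end{proof}

\end{document}
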